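\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Sd}{\mathcal{S}_d}

\begin{document}

\begin{frontmatter}

\title{A short proof of the uniform strong consistency of Dirichlet kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouimet and Tolosana-Delgado used a chaining argument to show that the Dirichlet kernel estimator of a Lipschitz density on the $d$-dimensional simplex converges almost surely, uniformly outside a thin boundary layer.
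We give a short and self-contained proof of their theorem.
Every Dirichlet kernel is a multiple of an average of indicators of boxes in barycentric coordinates, so it is enough to control the number of observations in finitely many boxes, which takes only Markov's inequality and the Borel--Cantelli lemma.
The same argument covers the whole closed simplex and all bandwidths $b$ at once, and it gives consistency as soon as $b\to 0$ and $n b^d/\log n\to\infty$.
The exponent $d$ in this condition cannot be lowered.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Compositional data are vectors of proportions, and their densities live on a simplex.
A fixed smoothing kernel puts mass outside this domain, which biases the estimate near the boundary.
The estimator of \citet{AL85} avoids the problem by smoothing with a Dirichlet density whose mode is the point of estimation.
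Its asymptotic theory is due to \citet{OT22}, who single out the proof of their Theorem~4, on uniform strong consistency, as their principal contribution.
That theorem is the subject of this paper.

The original proof follows the kernel as the point of estimation moves.
It bounds the Dirichlet density, its derivatives with respect to the parameters, and its increments (Lemmas~2--4 of \cite{OT22}).
It then treats separately the observations close to the boundary, applies a dyadic chaining argument to the others (Proposition~1 and Corollary~1 of \cite{OT22}), and ends with a covering by small cubes.

In the proof below, kernels attached to different points are never compared.
Each kernel is written as an average of indicators of boxes, multiplied by its height.
The family of boxes depends neither on the point nor on the bandwidth, so a single estimate for the empirical measure of boxes serves all the kernels.
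This estimate is proved here from first principles.
There is no differentiation in the parameters, no estimate of the gamma or digamma function, no special treatment of the boundary, and no chaining.
The conclusion is also stronger: the boundary layer disappears and, up to logarithms, the stochastic error is $n^{-1/2}b^{-d/2}$ instead of $n^{-1/2}b^{-d-1/2}$.

Section~\ref{sec:overview} describes earlier work and the origin of the ideas that we use.
Section~\ref{sec:kernels} defines the estimator.
The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Overview of the literature}\label{sec:overview}

\citet{Chen99} studied the case $d=1$, known as the Beta kernel estimator, and \citet{BR03} proved its uniform strong consistency.
They integrate by parts to bound the stochastic error by the Kolmogorov--Smirnov statistic, a device used for ordinary kernels by \citet{Nad65}, and then apply the Dvoretzky--Kiefer--Wolfowitz inequality.
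Their proof is the closest in spirit to ours.
\citet{OT22} remark that its extension to the simplex is unclear, and Lemma~\ref{lem:mixture} below can be read as a substitute for the integration by parts.
Further uniform consistency results were obtained by \citet{BR10} for products of univariate asymmetric kernels, and by \citet{HMP22} for Beta kernels on expanding compact sets.

On the simplex, \citet{BGKO23} studied minimax properties under $L^p$ losses.
Their Appendix~C gives a uniform bound on the height of the kernel by log-convexity.
Our Lemma~\ref{lem:height} is a bound of the same kind, obtained by a homothety argument familiar from convex geometry.
\citet{BNE24} used Dirichlet kernels for regression and conditional $U$-statistics.
\citet{DKO25} treated strongly mixing data, and asked whether the condition $nb^{d/2}/\log n\to\infty$ gives almost sure uniform convergence on the simplex or on compact sets that exhaust it.
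Proposition~\ref{prop:vertex} rules out the first alternative, even for independent data.
The only earlier proof of Theorem~4 of \cite{OT22} that we have been able to examine is the original one.

\citet{EM05} proved bounds that are uniform in the bandwidth for ordinary kernel estimators.
\citet{Por26} recently obtained, on the real line, a bound that holds at all points and for all bandwidths and that adapts to the level of the density.
It is the result closest in form to our Theorem~\ref{thm:deviation}.
He also writes functions as integrals of indicators, and then uses symmetrization and shatter coefficients.

The probabilistic ingredient of our proof is classical.
Up to constants, Lemma~\ref{lem:boxes} is a special case of the relative Vapnik--Chervonenkis inequalities, see \cite{AST93,Por26}.
We prove it directly, by the sandwiching argument of the Glivenko--Cantelli theorem and the square-root binomial inequality of \citet{Oka59}, which we rederive by the method of \citet{Che52}.
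What we add is the representation of Dirichlet kernels by boxes, which makes these elementary tools sufficient.
None of the results mentioned in this section is assumed in the proofs.

\section{Dirichlet kernels: definition and first moments}\label{sec:kernels}

Let $d\geq 1$, write $[k]:=\{1,\dots,k\}$, and let
\[
\Sd:=\{\bb{x}\in[0,1]^d:\|\bb{x}\|_1\leq 1\}.
\]
Every point $\bb{x}\in\Sd$ is given the extra coordinate $x_{d+1}:=1-\|\bb{x}\|_1$, so that $x_1+\dots+x_{d+1}=1$.
For $\bb{s}\in\Sd$ and $b>0$, the Dirichlet kernel is the probability density
\begin{equation}\label{eq:kernel}
\kappa_{\bb{s},b}(\bb{x}):=\frac{\Gamma(1/b+d+1)}{\prod_{j=1}^{d+1}\Gamma(s_j/b+1)}\,\prod_{j=1}^{d+1}x_j^{s_j/b},\qquad \bb{x}\in\Sd,
\end{equation}
with the convention $0^0=1$.
It is denoted by $K_{\bb{s}/b+1,(1-\|\bb{s}\|_1)/b+1}$ in \cite{OT22}.
We call $M_b(\bb{s}):=\kappa_{\bb{s},b}(\bb{s})$ its height.

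Let $\bb{X}_1,\bb{X}_2,\dots$ be independent observations whose common law $P$ has a density $f$ on $\Sd$, and let $P_n$ be the empirical measure of the first $n$ of them.
The estimator and its expectation are
\[
\hat f_{n,b}(\bb{s}):=\frac1n\sum_{i=1}^n\kappa_{\bb{s},b}(\bb{X}_i)=\int\kappa_{\bb{s},b}\,\rd P_n,
\qquad
f_b(\bb{s}):=\int\kappa_{\bb{s},b}\,\rd P=\EE[f(\bb{\xi})],
\]
where $\bb{\xi}$ has density $\kappa_{\bb{s},b}$.
The coordinate $\xi_j$ is Beta distributed, with mean $r_j=(s_j+b)/(1+(d+1)b)$ and variance $r_j(1-r_j)/(1/b+d+2)\leq b$.
Since $|r_j-s_j|\leq\min(1,db)$, we have
\begin{equation}\label{eq:moment}
\EE[(\xi_j-s_j)^2]\leq(d+1)\,b,\qquad \bb{s}\in\Sd,~b>0.
\end{equation}

\section{Main results}\label{sec:results}

In asymptotic statements, $b=b(n)$ is a positive sequence and $n\to\infty$.
The constants implied by $\OO(\cdot)$ are deterministic and depend on $f$ and $d$ only.
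The first theorem needs no assumption on the density.

\begin{theorem}[Uniform deviation bound]\label{thm:deviation}
Let $n\geq 3$ and $C_d:=8e\,(d+2)\,d!$.
On an event of probability at least $1-2n^{-2}$,
\begin{equation}\label{eq:deviation}
\Big|\sqrt{\hat f_{n,b}(\bb{s})}-\sqrt{f_b(\bb{s})}\,\Big|\leq\sqrt{C_d\,(1+1/b)^d\,\frac{\log n}{n}}
\qquad\text{for all }\bb{s}\in\Sd\text{ and all }b>0.
\end{equation}
\end{theorem}

Adding the bias gives the consistency theorem.

\begin{theorem}[Uniform strong consistency]\label{thm:consistency}
If $f$ is Lipschitz continuous on $\Sd$, then
\begin{align}
\sup_{\bb{s}\in\Sd}|f_b(\bb{s})-f(\bb{s})|&=\OO(b^{1/2}),\label{eq:bias}\\
\sup_{\bb{s}\in\Sd}|\hat f_{n,b}(\bb{s})-f(\bb{s})|&=\OO\left(\sqrt{\frac{\log n}{nb^d}}+\frac{\log n}{nb^d}\right)+\OO(b^{1/2}),\quad\text{a.s.}\label{eq:new.rate}
\end{align}
In particular,
\begin{equation}\label{eq:old.rate}
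\sup_{\bb{s}\in\Sd}|\hat f_{n,b}(\bb{s})-f(\bb{s})|=\OO\left(\frac{|\log b|\,(\log n)^{3/2}}{b^{d+1/2}\sqrt n}\right)+\OO(b^{1/2}),\quad\text{a.s.},
\end{equation}
and this supremum tends to $0$ almost surely whenever $b\to0$ and $nb^d/\log n\to\infty$.
\end{theorem}

Theorem~4 of \cite{OT22} makes three assertions under the same hypothesis on $f$.
The first is \eqref{eq:bias}.
The second is \eqref{eq:old.rate}, under the condition $b^{-d}\leq n$ and with the supremum restricted to
\[
\Sd(bd):=\{\bb{s}\in\Sd:s_j\geq bd\text{ for all }j\in[d+1]\}.
\]
The third is that the restricted supremum tends to $0$ almost surely if $|\log b|^2\,b^{-2d-1}=\oo(n/(\log n)^3)$, where $b\to0$ is understood.
This condition implies $nb^d/\log n\to\infty$, so Theorem~\ref{thm:consistency} contains all three.

The last result is a complement and plays no role in the proofs of the theorems.
It shows that the power of $b$ is optimal, both in our condition for consistency and in the leading stochastic term of \eqref{eq:new.rate}.
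The order of the variance agrees with the one found near a vertex in Theorem~1 of \cite{OT22}.

\begin{proposition}[Behavior at a vertex]\label{prop:vertex}
Let $f$ be Lipschitz continuous on $\Sd$ with $f(\bb{0})>0$, and let $b\to0$.
If $nb^d\to0$, then $\hat f_{n,b}(\bb{0})\to0$ in probability.
If $nb^d\to\infty$, then $\sqrt{nb^d}\,(\hat f_{n,b}(\bb{0})-f_b(\bb{0}))$ converges in law to $\mathcal{N}(0,2^{-d}f(\bb{0}))$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:deviation}}

A \emph{box} is a set of the form
\[
R=\{\bb{x}\in\Sd:x_j\in I_j\text{ for all }j\in[d+1]\},
\]
where $I_1,\dots,I_{d+1}$ are subintervals of $[0,1]$, possibly empty.
We write the kernel as an average over boxes (Lemma~\ref{lem:mixture}), bound its height (Lemma~\ref{lem:height}), and compare $P_n$ with $P$ on boxes (Lemma~\ref{lem:boxes}).
The theorem then follows from the triangle inequality.

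\begin{lemma}\label{lem:mixture}
Let $U:=(0,1)^{d+1}$.
For all $\bb{s}\in\Sd$ and $b>0$, there are boxes $(R_{\bb{u}})_{\bb{u}\in U}$, with $\ind_{R_{\bb{u}}}(\bb{x})$ measurable in $(\bb{u},\bb{x})$, such that
\[
\kappa_{\bb{s},b}(\bb{x})=M_b(\bb{s})\int_U\ind_{R_{\bb{u}}}(\bb{x})\,\rd\bb{u},\qquad\bb{x}\in\Sd.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:mixture}]
The continuous function $g_j(t):=t^{s_j/b}e^{-t/b}$ increases on $[0,s_j]$ and decreases on $[s_j,1]$, and $g_j(s_j)>0$.
Its superlevel sets are therefore intervals, so
\[
R_{\bb{u}}:=\{\bb{x}\in\Sd:g_j(x_j)>u_j\,g_j(s_j)\text{ for all }j\in[d+1]\}
\]
is a box.
As each ratio $g_j(x_j)/g_j(s_j)$ lies in $[0,1]$,
\[
\int_U\ind_{R_{\bb{u}}}(\bb{x})\,\rd\bb{u}=\prod_{j=1}^{d+1}\frac{g_j(x_j)}{g_j(s_j)}=\frac{\kappa_{\bb{s},b}(\bb{x})}{\kappa_{\bb{s},b}(\bb{s})}.
\]
The exponential factors cancel in the last step because $\sum_jx_j=\sum_js_j=1$.
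\end{proof}

\begin{lemma}\label{lem:height}
For all $\bb{s}\in\Sd$ and $b>0$, we have $M_b(\bb{s})\leq e\,d!\,(1+1/b)^d$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:height}]
The simplex $T:=\{(\bb{s}+b\bb{y})/(1+b):\bb{y}\in\Sd\}$ lies in $\Sd$ and has volume $(1+1/b)^{-d}/d!$.
If $\bb{x}\in T$, then $x_j\geq s_j/(1+b)$ for all $j\in[d+1]$, so \eqref{eq:kernel} gives
\[
\kappa_{\bb{s},b}(\bb{x})\geq(1+b)^{-1/b}M_b(\bb{s})\geq M_b(\bb{s})/e.
\]
The claim follows because the integral of $\kappa_{\bb{s},b}$ over $T$ is at most $1$.
\end{proof}

\begin{lemma}\label{lem:boxes}
Let $n\geq3$ and $t_n:=\sqrt{(2d+4)(\log n)/n}$.
On an event of probability at least $1-2n^{-2}$, every box $R$ satisfies
\[
\big|\sqrt{P_n(R)}-\sqrt{P(R)}\,\big|\leq2t_n.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:boxes}]
First fix a box $R$ with $p:=P(R)>0$.
Let $q>0$ and $z:=\sqrt{q/p}$.
By Markov's inequality, the probability that $P_n(R)\geq q$ (if $q>p$), or that $P_n(R)\leq q$ (if $q<p$), is at most
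\[
z^{-nq}\,\EE\big[z^{nP_n(R)}\big]=(1/z)^{nq}\,(1+p(z-1))^n\leq e^{nq(1/z-1)+np(z-1)}=e^{-n(\sqrt q-\sqrt p)^2},
\]
where we used $y\leq e^{y-1}$ twice.
Taking $\sqrt q=\sqrt p\pm t_n$ gives
\begin{equation}\label{eq:one.box}
\PP\Big(\big|\sqrt{P_n(R)}-\sqrt{P(R)}\,\big|>t_n\Big)\leq2e^{-nt_n^2}=2n^{-2d-4}.
\end{equation}
(The lower tail is empty if $\sqrt p\leq t_n$. The bound also holds for $p=0$, since then $P_n(R)=0$ almost surely.)

Each coordinate $x_j$, $j\in[d+1]$, has a continuous distribution under $P$.
So, for each $j$, we can partition $[0,1]$ into $n$ intervals, called cells, each of which contains $x_j$ with probability $1/n$.
Call a box a grid box if each $I_j$ is a union of consecutive cells of the $j$th partition, or is empty.
There are at most $n^{2d+2}$ nonempty grid boxes.
By \eqref{eq:one.box}, with probability at least $1-2n^{-2}$, we have $|\sqrt{P_n}-\sqrt P\,|\leq t_n$ on all grid boxes.

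Assume this, and let $R$ be any box.
Replace each $I_j$ by the union of the cells that it contains, or by the union of the cells that it meets.
These two unions differ by at most two cells, so we get grid boxes $R^-\subseteq R\subseteq R^+$ with $P(R^+)-P(R^-)\leq2(d+1)/n\leq t_n^2$.
Hence $\sqrt{P(R^+)}-\sqrt{P(R^-)}\leq t_n$, and
\[
\sqrt{P_n(R)}\leq\sqrt{P_n(R^+)}\leq\sqrt{P(R^+)}+t_n\leq\sqrt{P(R)}+2t_n.
\]
In the same way, $\sqrt{P_n(R)}\geq\sqrt{P(R^-)}-t_n\geq\sqrt{P(R)}-2t_n$.
\end{proof}

To prove Theorem~\ref{thm:deviation}, work on the event of Lemma~\ref{lem:boxes}, which depends neither on $\bb{s}$ nor on $b$.
Integrating the identity of Lemma~\ref{lem:mixture} against $P_n$ and $P$ gives
\[
\hat f_{n,b}(\bb{s})=M_b(\bb{s})\int_UP_n(R_{\bb{u}})\,\rd\bb{u},
\qquad
f_b(\bb{s})=M_b(\bb{s})\int_UP(R_{\bb{u}})\,\rd\bb{u}.
\]
By the triangle inequality in $L^2(U)$,
\[
\Big|\sqrt{\hat f_{n,b}(\bb{s})}-\sqrt{f_b(\bb{s})}\,\Big|^2
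\leq M_b(\bb{s})\int_U\Big|\sqrt{P_n(R_{\bb{u}})}-\sqrt{P(R_{\bb{u}})}\,\Big|^2\rd\bb{u}
\leq4t_n^2\,M_b(\bb{s}),
\]
and Lemma~\ref{lem:height} yields \eqref{eq:deviation}.\qed

\subsection{Proof of Theorem~\ref{thm:consistency}}

The bias is handled as in \cite{OT22}.
If $L$ is a Lipschitz constant of $f$ for $\|\cdot\|_1$, then \eqref{eq:moment} and the Cauchy--Schwarz inequality give
\[
|f_b(\bb{s})-f(\bb{s})|\leq L\sum_{j=1}^d\EE|\xi_j-s_j|\leq Ld\sqrt{(d+1)\,b},
\]
which is \eqref{eq:bias}.

Let $\eta$ be the right-hand side of \eqref{eq:deviation}.
By the Borel--Cantelli lemma, almost surely \eqref{eq:deviation} holds for all large $n$.
Since $f_b\leq\|f\|_\infty$, factoring the difference of two squares shows that, for these $n$,
\begin{equation}\label{eq:stochastic}
\sup_{\bb{s}\in\Sd}|\hat f_{n,b}(\bb{s})-f_b(\bb{s})|\leq2\|f\|_\infty^{1/2}\,\eta+\eta^2.
\end{equation}
If $b\leq1/e$, then $\eta^2\leq2^dC_d(\log n)/(nb^d)$, and \eqref{eq:new.rate} follows from \eqref{eq:bias} and \eqref{eq:stochastic}.
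So does \eqref{eq:old.rate}, because for $n\geq3$,
\[
\max\left\{\sqrt{\frac{\log n}{nb^d}},\ \frac{\log n}{nb^d}\right\}\leq\frac{\log n}{b^d\sqrt n}\leq\frac{|\log b|\,(\log n)^{3/2}}{b^{d+1/2}\sqrt n}.
\]
If $b>1/e$, the right-hand side of \eqref{eq:stochastic} is bounded, and it is absorbed by the term $\OO(b^{1/2})$ in both estimates.
The last assertion of the theorem is immediate from \eqref{eq:new.rate}.\qed

\subsection{Proof of Proposition~\ref{prop:vertex}}

We have $\kappa_{\bb{0},b}(\bb{x})=M_b(\bb{0})\,x_{d+1}^{1/b}$, where $M_b(\bb{0})=\prod_{k=1}^d(1/b+k)\sim b^{-d}$.
For fixed $r>0$, it follows from \eqref{eq:bias} that
\[
\EE\big[\kappa_{\bb{0},b}(\bb{X}_1)^r\big]=\frac{M_b(\bb{0})^r}{M_{b/r}(\bb{0})}\,f_{b/r}(\bb{0})\sim r^{-d}\,b^{d(1-r)}f(\bb{0}).
\]
The case $r=1/2$ and the subadditivity of the square root give
\[
\EE\big[\hat f_{n,b}(\bb{0})^{1/2}\big]\leq\sqrt n\ \EE\big[\kappa_{\bb{0},b}(\bb{X}_1)^{1/2}\big]=\OO\big(\sqrt{nb^d}\,\big),
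\]
which proves the first claim.
By the cases $r=1$ and $r=2$, the variance of $\sqrt{nb^d}\,(\hat f_{n,b}(\bb{0})-f_b(\bb{0}))$ tends to $2^{-d}f(\bb{0})$.
This variable is a sum of $n$ independent centered terms, each bounded in absolute value by $\sqrt{b^d/n}\,M_b(\bb{0})\sim(nb^d)^{-1/2}$.
When $nb^d\to\infty$, Lindeberg's central limit theorem therefore gives the second claim.\qed

\end{document}
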